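\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\nae}{\nabla_\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

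\title[Hydrostatic limit with rotation or buoyancy]{Optimal Gevrey regularity for the hydrostatic limit of convex Euler flows with rotation or buoyancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hydrostatic limit for the 2-D Euler equations in a thin channel with a Coriolis force or an along-channel buoyancy force, for all convex data of Gevrey class 3. In particular, the 2-D rotating inviscid primitive equations are well-posed in this class. The index 3 is optimal: every analytic convex shear flow with a moving interior critical point has perturbations that grow like $\exp(ck^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

We study an ideal fluid in the thin channel $\mathbb T\times(-\e,\e)$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, driven along the channel by a scalar that it carries:
\begin{equation}\label{eq:phys}
\left\{\begin{aligned}
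&\pa_t\mathbf V+\mathbf V\cdot\nabla\mathbf V+\nabla\Pi=(\vartheta,0),\qquad \operatorname{div}\mathbf V=0,\\
&\pa_t\vartheta+\mathbf V\cdot\nabla\vartheta+\Omega^2V_1=0,\qquad V_2|_{y=\pm\e}=0.
\end{aligned}\right.
\end{equation}
Here $\Omega\ge0$ is fixed. For $\Omega>0$ these are the Euler equations in a shallow layer with Coriolis parameter $\Omega$, for flows independent of the second horizontal variable, and $\vartheta/\Omega$ is the velocity in that direction. For $\Omega=0$ they are the inviscid Boussinesq equations in a vertical slot, and $\vartheta$ is the buoyancy.

Write $(\mathbf V,\vartheta,\Pi)(t,x,y)=(u,\e v,\theta,p)(t,x,y/\e)$. In the fixed domain $\cS=\mathbb T\times(-1,1)$ we obtain
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu+\pa_xp=\theta,\\
&\e^2(\pa_tv+u\pa_xv+v\pa_yv)+\pa_yp=0,\\
&\pa_t\theta+u\pa_x\theta+v\pa_y\theta+\Omega^2u=0,\\
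&\pa_xu+\pa_yv=0,\qquad v|_{y=\pm1}=0.
\end{aligned}\right.
\end{equation}
Setting $\e=0$ gives the hydrostatic system
\begin{equation}\label{eq:hyd}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu+\pa_xp=\theta,\qquad \pa_yp=0,\\
&\pa_t\theta+u\pa_x\theta+v\pa_y\theta+\Omega^2u=0,\\
&\pa_xu+\pa_yv=0,\qquad v|_{y=\pm1}=0.
\end{aligned}\right.
\end{equation}
For $\Omega>0$ these are the 2-D inviscid primitive equations with rotation \cite{ILT}. Our aim is to find how much regularity is needed to solve \eqref{eq:hyd}, and to derive it from \eqref{eq:eps}, when $u$ is convex in $y$.\smallskip

Without a structural assumption, the natural class for \eqref{eq:hyd} is the analytic one. Analytic solutions were constructed in \cite{KTVZ,GILT}. On the other hand, certain shear flows with inflection points have growth rates proportional to the frequency. This causes ill-posedness without rotation \cite{Ren,HKN} and with rotation \cite{ILT}. See \cite{BCE} for the case of gravity acting across the channel.

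When $\Omega=0$ and $\theta\equiv0$, the Rayleigh condition $\pa_y^2u>0$ removes this obstruction. Brenier \cite{Br1} constructed convex solutions, Grenier \cite{Gr} and Brenier \cite{Br2} justified the limit, and Masmoudi and Wong \cite{MW} gave a theory of existence, stability and convergence in $H^s$. There are axisymmetric \cite{SW} and stochastic \cite{HL} versions. For viscous convex flows with no-slip walls, well-posedness and the limit were proved in Gevrey class $9/8$ in \cite{GMV} and \cite{WWZ} respectively, and in Gevrey class $3/2$ in \cite{WW}.

It is natural to ask what remains of the convex theory under rotation or buoyancy. As far as we know, \eqref{eq:hyd} was known to be well-posed only for analytic data, even under the Rayleigh condition. The force $\theta$ looks like a lower order term. However, the vorticity is no longer transported. It is produced by $\pa_y\theta$, while $\theta$ itself loses a derivative through $v\pa_y\theta$. We show that Lipschitz stability in Sobolev spaces is destroyed, that analyticity is not needed, and that the threshold is Gevrey class $3$.\smallskip

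For $s\ge1$ and $\tau>0$, let $G^s_\tau$ be the space with norm
\[
\|f\|_{s,\tau}=\sup_{\al\in\mathbb N^2}\frac{\tau^{|\al|}}{(|\al|!)^s}\|\pa^\al f\|_{L^\infty(\cS)}.
\]
We take initial data independent of $\e$ that satisfy the compatibility conditions
\begin{equation}\label{ass:comp}
\pa_xu_0+\pa_yv_0=0,\qquad v_0|_{y=\pm1}=0,\qquad \int_\cS u_0=\int_\cS\theta_0=0,
\end{equation}
the Rayleigh condition
\begin{equation}\label{ass:conv}
\pa_y^2u_0\ge c_0>0,
\end{equation}
and the bound
\begin{equation}\label{ass:bound}
\|(u_0,v_0,\theta_0)\|_{3,\tau_0}\le M_0.
\end{equation}
The condition on the means is only a normalization. The means solve a closed linear ODE, and they are removed by subtracting them and moving with the mean velocity. No smallness is assumed, and there is no sign condition on $\theta_0$ or its derivatives.

\begin{theorem}\label{thm:wp}
Assume \eqref{ass:comp}--\eqref{ass:bound}. There are $T,\tau_1,\e_0,C>0$, depending only on $\Omega,c_0,\tau_0,M_0$, such that for each $\e\in[0,\e_0]$ the system \eqref{eq:eps} has a solution on $[0,T]$ with these data and
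\[
\sup_{t\le T}\|(u^\e,v^\e,\theta^\e)(t)\|_{3,\tau_1}\le C,\qquad \pa_y^2u^\e\ge c_0/2.
\]
It is the only solution that is bounded in $G^3_\tau$ for some $\tau>0$. On the set of such data, the solution map is Lipschitz from $G^3_{\tau_0}$ to $L^\infty(0,T;G^3_{\tau_1})$, uniformly in $\e$.
\end{theorem}

The case $\e=0$ is the well-posedness of \eqref{eq:hyd}. The limit holds at the expected rate.

\begin{theorem}\label{thm:limit}
The solutions of Theorem \ref{thm:wp} satisfy
\[
\sup_{t\le T}\|(u^\e-u^0,v^\e-v^0,\theta^\e-\theta^0)(t)\|_{3,\tau_1}\le C\e^2.
\]
\end{theorem}

To state the optimality, put $S(t)=\Omega^{-1}\sin\Omega t$, with $S(t)=t$ if $\Omega=0$. Let $U_0,\Theta_0$ be real-analytic on $[-1,1]$ with zero mean. Then
\begin{equation}\label{eq:shear}
U(t,y)=S'(t)U_0(y)+S(t)\Theta_0(y),\qquad \Theta=\pa_tU
\end{equation}
define a solution $(U,0,\Theta)$ of \eqref{eq:eps} for every $\e$. We assume that
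\begin{equation}\label{ass:shear}
U_0''>0\text{ on }[-1,1],\qquad U_0'(y_0)=0,\quad\Theta_0'(y_0)\ne0\quad\text{for some }y_0\in(-1,1).
\end{equation}
This says that the minimum point of the convex profile moves. An example is $U_0=y^2-1/3$, $\Theta_0=cy$ with any $c\neq0$.

\begin{theorem}\label{thm:ill}
Assume \eqref{ass:shear}, and let $T'>0$. There is $c>0$ with the following property. For every large integer $k$, the linearization of \eqref{eq:hyd} at \eqref{eq:shear} has an analytic solution of frequency $k$ in $x$ such that, at some time $t_k\in(0,T']$,
\[
\|(u,\theta)(t_k)\|_{L^2(\cS)}\ge e^{ck^{1/3}},
\]
while $\|(u,v,\theta)(0)\|_{s,\tau}\le e^{o(k^{1/3})}$ as $k\to\infty$ for all $s>3$, $\tau>0$.

Consequently, for $s>3$, $\tau>0$ and $T'\le T$, there is no constant $C$ such that the solutions of the nonlinear system \eqref{eq:hyd} satisfy
\begin{equation}\label{eq:nolip}
\sup_{t\le T'}\|(u-U,\theta-\Theta)(t)\|_{L^2(\cS)}\le C\|(u_0-U_0,v_0,\theta_0-\Theta_0)\|_{s,\tau}
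\end{equation}
for all analytic data with \eqref{ass:comp} in a $G^3_{\tau_0}$ neighborhood of $(U_0,0,\Theta_0)$.
\end{theorem}

\begin{remark}
A fortiori, \eqref{eq:nolip} fails with any Sobolev norm on the right. By Theorem \ref{thm:limit}, it cannot hold for \eqref{eq:eps} uniformly in $\e$ either. This is the sense in which the index $3$ is optimal. We do not prove non-existence of solutions for $s>3$.
\end{remark}

The proof has the following parts.

\begin{itemize}
\item {\bf The vertical displacement.} In the vorticity formulation of Section 2, the main part of the linearized system is
\[
(D+\la)q=Q\psi_x+\theta_y,\qquad (D+\la)\theta=\ka\psi_x,\qquad (\e^2\pa_x^2+\pa_y^2)\psi=q.
\]
Here $D=\pa_t+U\pa_x+V\pa_y$ is the material derivative of the background flow, $Q>0$ by convexity, and the damping $\la$ comes from the decrease of the Gevrey radius. The convex theory \cite{Gr,Br2,MW} rests on the identity $\int q\psi_x=0$. It was combined with a decreasing Gevrey radius in \cite{GMV}, and uniformly in $\e$ in \cite{WWZ}. We use it to estimate not $q$ but the displacement $\eta=(D+\la)^{-1}\psi_x$, which may be much smaller. A related auxiliary unknown was used for the Prandtl equation in \cite{DG}. The operator $(D+\la)^{-1}$ is studied in Section 3.

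\item {\bf Two cancellations.} At frequency $k$ the identity gives, up to lower order terms,
\[
\la\|\eta\|^2\ls|\ip{\ka\eta_y}{\eta^*}|,\qquad \eta^*=(-D+\la)^{-1}\psi_x.
\]
A direct bound of the right side is $(k/\la)\|\eta\|^2$, which would require $\la\gg k^{1/2}$. In Section 4 we improve it to $(k/\la)^{1/2}\|\eta\|^2$, so that $\la\gg k^{1/3}$ is enough. First, the effects of the shear on $\eta$ and on $\eta^*$ cancel. Second, what is left is removed outside the layer $|U_y|\ls(\la/k)^{1/2}$ by testing the elliptic equation with a regularization of $\ka(\eta+\eta^*)/U_y$. This is the main point of the paper.

\item {\bf Gevrey estimate and bootstrap.} In Section 5 we sum over all derivatives, with a damping that depends on their order as in \cite{DG,GMM}. The first two $y$-derivatives of $\theta$ cost only $k^{2/3}$ each, and the norm records this gain. Theorems \ref{thm:wp} and \ref{thm:limit} follow in Section 6.

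\item {\bf Instability.} In Section 7 we construct a quasimode concentrated at the critical point of $U$, as was done for the Prandtl equation in \cite{GD}. Here it is driven by the motion of that point instead of viscosity, and its error is exponentially small.
\end{itemize}

We write $X\ls Y$ if $X\le CY$ with $C$ independent of $\e$, of $T\le1$, of the order of differentiation, and of the parameters $\la,a,\beta,k$ used below. The unit vectors of $\mathbb R^2$ are $e_1,e_2$.

\section{The vorticity formulation and the Gevrey class}

\subsection{The vorticity formulation}
Let $0\le\e\le1/2$, $\nae=(\e\pa_x,\pa_y)$ and $\Delta_\e=\nae\cdot\nae$. Under \eqref{ass:comp} the means of $u$ and $\theta$ remain zero. With $\om=u_y-\e^2v_x$, the system \eqref{eq:eps} is then equivalent to
\begin{equation}\label{eq:vort}
\left\{\begin{aligned}
&\pa_t\om+\bu\cdot\nabla\om=\theta_y,\qquad \pa_t\theta+\bu\cdot\nabla\theta+\Omega^2u=0,\\
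&\bu=(u,v)=(\psi_y,-\psi_x),\qquad\Delta_\e\psi=\om,\qquad\psi|_{y=\pm1}=0.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\Delta_\e\psi=\om$ and $\psi|_{y=\pm1}=0$. In the norm of $L^2(\cS)$ we have $\|\psi\|\ls\|\psi_y\|\ls\|\nae^2\psi\|=\|\om\|$. Uniformly in $d\ge0$,
\[
\sum_{|\al|=d}\|\pa^\al\nae^2\psi\|^2\ls\sum_{|\al|=d}\|\pa^\al\om\|^2,
\]
and the same holds with maxima in place of sums.
\end{lemma}

\begin{proof}
The first claim follows from Poincar\'e's inequality and integration by parts. Put $a_l=\|\pa_x^{d+2-l}\pa_y^l\psi\|$. The first claim for $\pa_x^d\psi$ gives $\e^2a_0+\e a_1\ls\|\pa_x^d\om\|$. The equation gives $a_{l+2}\le\|\pa_x^{d-l}\pa_y^l\om\|+\e^2a_l$ for $0\le l\le d$. Since $\e^2\le1/4$, the result follows.
\end{proof}

\subsection{Gevrey bounds}
We use the following elementary facts without comment. The space $G^3_\tau$ is an algebra. An arbitrarily small loss in $\tau$ absorbs a fixed number of derivatives, a fixed power of $|\al|$, and the change from $L^2(\cS)$ to $L^\infty(\cS)$. In particular, Lemma \ref{lem:ell} gives $\|\bu\|_{3,\tau'}\ls\|\om\|_{3,\tau}$ for $\tau'<\tau$.

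The next lemma serves only to make our a priori quantities finite.

\begin{lemma}\label{lem:fixed}
Fix $\e>0$ and let $\om_0,\theta_0\in G^2_\tau$. Then \eqref{eq:vort} has a local smooth solution, which can be continued as long as $\|(\om,\nabla\theta)\|_{H^2}$ is bounded. On each compact interval of existence it is bounded in $G^2_{\tau'}$ for some $\tau'>0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\e$. The vector $\Xi=(\om,\nabla\theta)$ solves
\[
(\pa_t+\bu\cdot\nabla)\Xi=\big(\theta_y,\,-\theta_x\nabla u-\theta_y\nabla v-\Omega^2\nabla u\big),
\]
and $\om\mapsto\nabla\bu$ is bounded on every $H^m$. So existence and continuation follow from the classical energy method for the Euler equations.

Let $y_n=\max_{|\al|=n}\|\pa^\al\Xi\|_{H^2}$. Leibniz' rule and Lemma \ref{lem:ell} give, in integrated form,
\[
y_n'\le C(n+1)y_n+C\sum_{i=1}^{n-1}\binom{n+1}{i+1}y_iy_{n-i},
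\]
where $C$ depends on $\sup y_0$. Take $B\ge1+2\sup y_1$. We claim that $y_n\le Bn!^2(Re^{Rt})^{n-1}$ for all $n\ge1$ if $R$ is large. Suppose this holds below some $n\ge2$. Then the sum is at most $CnB^2n!^2(Re^{Rt})^{n-2}$, and $y_n(0)\le\frac12Bn!^2R^{n-1}$. In Gronwall's inequality the time integral gains a factor $C/(Rn)$, which closes the induction.
\end{proof}

\section{The damped transport operator}

In Sections 3--5, $\ip\cdot\cdot$ and $\|\cdot\|$ refer to the real space $L^2((0,T)\times\cS)$, with $T\le1$. Let $U,V,Q,\ka$ be smooth functions with
\begin{equation}\label{H1}
\begin{gathered}
\|(U,V,Q,\ka)\|_{C^3([0,T]\times\overline\cS)}\le M,\qquad Q\ge1/M,\\
U_x+V_y=0,\qquad V|_{y=\pm1}=0,
\end{gathered}
\end{equation}
and let $D=\pa_t+U\pa_x+V\pa_y$. Constants may depend on $M$. We take numbers $a,\la,K$ and a smooth function $m(t,x,y)$ with
\begin{equation}\label{H2}
1\le a\le\la/C_0,\qquad K=\la a^2,\qquad|m-\la|\le\la/2,\qquad|\nabla m|\le\la,
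\end{equation}
where $C_0=C_0(M)$ is large. The number $K$ plays the role of the frequency in $x$, and $1/a$ is the width of the layer around $U_y=0$. The weight
\[
W=(a^{-2}+U_y^2)^{-1/2}
\]
satisfies
\[
1\ls W\le a,\qquad|U_y|W\le1,\qquad|\pa_{t,x,y}W|\ls W^2,\qquad|\pa^2_{t,x,y}W|\ls W^3.
\]

Let $Ag$ be the solution of $(D+m)f=g$ with $f|_{t=0}=0$. The adjoint $A^*g$ is the solution of $(-D+m)f=g$ with $f|_{t=T}=0$. Both vanish on the walls if $g$ does. We set
\[
\|f\|_*^2=\|f\|^2+\la^{-1}\|f(T)\|_{L^2(\cS)}^2,\qquad[g]=\|Ag\|_*,
\]
and
\[
\mathfrak m(f,g)=2\ip{mf}g+\int_\cS f(T)g(T)\,dxdy.
\]
Multiplying or differentiating the equation for $Ag$ gives the commutation rules
\begin{align}
A(bg)&=bAg-A\big((Db)Ag\big),\label{C0}\\
\pa_xAg&=Ag_x-ABAg,\label{C1}\\
\nae Ag&=A\nae g-e_2A(U_y\pa_xAg)-ARAg,\label{C2}
\end{align}
where $B=U_x\pa_x+V_x\pa_y+m_x$ and $R=(\e B,\,V_y\pa_y+m_y)$. Note that $|Rf|\ls|\nae f|+\la|f|$. The same rules hold for $A^*$ with the signs of $D,U,V$ reversed.

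\begin{lemma}\label{lem:A}
Let $|\ell|\le2$.
\begin{enumerate}
\item[(i)] $\ip f{(A+A^*)g}=\mathfrak m(Af,Ag)$. In particular, it is $O(\la[f][g])$.
\item[(ii)] If $|b|+\la^{-1}|Db|\ls1$, then $[bg]\ls[g]$. Replacing $m$ by another function comparable to $\la$ gives an equivalent norm $[\,\cdot\,]$.
\item[(iii)] $\|W^\ell A^*g\|\ls\|W^\ell Ag\|_*\approx[W^\ell g]\ls\la^{-1}\|W^\ell g\|$.
\item[(iv)] The following bounds hold, and so do those with $A^*$ and $\|\cdot\|$ in place of $A$ and $\|\cdot\|_*$:
\begin{align*}
\|\pa_xAg\|_*&\ls[g_x]+\la^{-1}[g_y]+[g],\qquad\|\pa_yAg\|_*\ls[g_y]+\la^{-1}[g_x]+[g],\\
\|W^\ell\nae Ag\|_*&\ls[W^\ell\nae g]+\la^{-1}\|W^{\ell-1}\pa_xAg\|+[W^\ell g].
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(U,V)$ is divergence free and tangent to the walls,
\[
\ip f{Ag}+\ip{Af}g=\ip{(D+m)Af}{Ag}+\ip{Af}{(D+m)Ag}=\mathfrak m(Af,Ag).
\]
This is (i). Taking $f=g$ gives $[g]\ls\la^{-1}\|g\|$. Then
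\[
|\ip f{A^*g}|\ls\la[f][g]+\|f\|[g]\ls\|f\|[g],
\]
so $\|A^*g\|\ls[g]$. These bounds use only that $m$ is comparable to $\la$.

Part (ii) follows from \eqref{C0} and from $A'-A=A'(m-m')A$, where $A'$ corresponds to $m'$. Next, $W^\ell AW^{-\ell}$ is the operator $A$ for $m-\ell DW/W$, and $W^\ell A^*W^{-\ell}$ is the operator $A^*$ for $m+\ell DW/W$. Since $|DW|/W\ls a\le\la/C_0$, part (iii) follows from (ii) and the unweighted bounds. For (iv), apply (iii) to \eqref{C1} and \eqref{C2}, use $|U_y|\le W^{-1}$, and absorb the derivatives of $Ag$ that carry a factor $\la^{-1}$.
\end{proof}

\section{Control of the stream function via the displacement}

For a function $\psi$, define
\[
E_0(\psi)=[\psi_x]+\|\nae\psi\|,\qquad E(\psi)=E_0(\psi)+\la[W\nae\psi].
\]

\begin{proposition}\label{prop:key}
Assume \eqref{H1} and \eqref{H2}. Let $\psi$ be smooth, vanish on the walls, and satisfy
\begin{equation}\label{eq:q}
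q:=\Delta_\e\psi=A\big(Q\psi_x+\pa_yA(\ka\psi_x)+F\big).
\end{equation}
Put $\cN=E(\psi)+K^{-1}E(\psi_x)+K[\psi]+\la^{-1}\|F\|$. Then $\|q\|_*\ls a\cN$, and
\begin{align}
E_0(\psi)&\ls(a/\la)^{1/2}\cN+\la^{-1}\|F\|,\label{key1}\\
E(\psi)^2&\ls\big(E_0(\psi)+K[\psi]\big)\cN.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
Put
\[
\eta=A\psi_x,\qquad z=(z_1,z_2)=A\nae\psi,\qquad\zeta=A\psi,
\]
and define $\eta^*,z^*$ in the same way with $A^*$. The functions $\eta,\eta^*,\zeta$ vanish on the walls. A function is $O(X)$ if its norm $\|\cdot\|$ is $\ls X$. We constantly use Lemma \ref{lem:A}, together with $K/\la=a^2$ and $a\le\la$.\smallskip

\underline{Preliminary bounds.} By Lemma \ref{lem:A} and the definition of $\cN$,
\begin{equation}\label{b1}
\|\eta\|_*+K^{-1}\|\eta_x\|+a^{-2}\|W\nae\eta\|+\la\|Wz\|_*\ls\cN.
\end{equation}
Using \eqref{C0} twice, we rewrite \eqref{eq:q} as
\begin{equation}\label{eq:q2}
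q=Q\eta+A(\ka\eta_y+F+F_1),\qquad F_1=(\ka_y-DQ)\eta-\pa_yA\big((D\ka)\eta\big).
\end{equation}
Here $\|F_1\|\ls(1+a^2/\la+K/\la^2)\cN\ls a\cN$. Hence
\begin{equation}\label{b2}
\|Wq\|_*\ls a\|\eta\|_*+\la^{-1}\big(\|W\eta_y\|+a\|F\|+a\|F_1\|\big)\ls a\cN.
\end{equation}
This proves the first claim, and $\|\nae^2\psi\|\ls a\cN$ by Lemma \ref{lem:ell}.

Lemma \ref{lem:A}(iv) now gives $\|z_x\|\ls a^2\cN$ and $\|\nae z\|\ls a\cN$, so that $\|Bz\|\ls a^2\cN$. By \eqref{C1}, $\|Wz_x\|\ls[W\nae\psi_x]+(a/\la)\|Bz\|$. Using also Lemma \ref{lem:A}(iv) with $\ell=2$, we find
\begin{equation}\label{b3}
\|Bz\|+\|Wz_x\|+\|W^2\nae z\|\ls a^2\cN.
\end{equation}
The bounds \eqref{b1} and \eqref{b3} hold for $\eta^*,z^*$ too, in the norm $\|\cdot\|$.\smallskip

\underline{The convexity identity.} We have $\ip q{\psi_x}=0$. Insert \eqref{eq:q2} and use
\[
\ip{Q\eta}{\psi_x}=\ip{Q\eta}{(D+m)\eta}=\frac12\int_\cS Q\eta^2|_{t=T}+\ip{(mQ-\tfrac12DQ)\eta}\eta\gtrsim\la[\psi_x]^2.
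\]
This gives
\begin{equation}\label{eq:conv}
\la[\psi_x]^2\ls|I|+\|F\|[\psi_x]+a\cN^2,\qquad I=\ip{\ka\eta_y}{\eta^*}.
\end{equation}
We shall prove that $|I|\ls a\cN^2$. For a function $b$, let
\[
\cB(b)=\ip{bz_2^*}{\eta_x}-\ip{bz_2}{\eta^*_x}.
\]

\underline{First cancellation.} Integration by parts gives
\[
2I=\ip{\ka\eta_y}{\eta^*}-\ip{\ka\eta}{\eta^*_y}+O(\cN^2).
\]
We have $\|AR\eta\|+\|ABz\|\ls\la^{-1}(a^2+\la)\cN\ls a\cN$, and likewise for the starred terms. So \eqref{C1} and \eqref{C2} give
\[
\eta_y=\pa_xz_2-A(U_y\eta_x)+O(a\cN),\qquad\eta^*_y=\pa_xz_2^*+A^*(U_y\eta^*_x)+O(a\cN).
\]
The two terms containing $U_y$ contribute to $2I$ the quantity
\[
-\ip{\ka A(U_y\eta_x)-\pa_x\big(U_yA(\ka\eta)\big)}{\eta^*}.
\]
By \eqref{C0} and \eqref{C1}, both $\ka A(U_y\eta_x)$ and $\pa_x(U_yA(\ka\eta))$ equal $\ka U_yA\eta_x+O(a\cN)$. Indeed, the commutators are bounded by
\[
\la^{-2}\|\eta_x\|+\la^{-1}\|BA(\ka\eta)\|+\la^{-1}\|\eta\|\ls(a^2/\la)\cN.
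\]
So these two terms cancel up to $O(a\cN^2)$. Integrating by parts in $x$ in the others, we obtain
\begin{equation}\label{eq:I}
2I=\cB(\ka)+O(a\cN^2).
\end{equation}

Let $h=\ka U_yW^2$. Then $|\pa^i_{t,x,y}h|\ls W^{i+1}$ for $i\le2$, and $\ka=U_yh+\ka a^{-2}W^2$. The second piece is estimated directly by \eqref{b1}:
\begin{equation}\label{eq:layer}
|\cB(\ka a^{-2}W^2)|\ls a^{-1}\la^{-1}K\cN^2=a\cN^2.
\end{equation}

\underline{Second cancellation.} To estimate $\cB(U_yh)$, we test the elliptic equation with $h(\eta+\eta^*)$. By \eqref{b2},
\[
J:=\ip q{h(\eta+\eta^*)}=O(a\cN^2).
\]
On the other hand, integration by parts and \eqref{C2} give $J=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=\ip{h\psi_y}{A(U_y\eta_x)-A^*(U_y\eta_x^*)},&J_2&=-\ip{h\nae\psi}{(A+A^*)\nae\psi_x},\\
J_3&=-\ip{\nae h\cdot\nae\psi}{(A+A^*)\psi_x},&J_4&=\ip{h\nae\psi}{AR\eta+A^*\tilde R\eta^*},
\end{align*}
and $\tilde R$ is $R$ with the signs of $U,V$ reversed.\smallskip

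\underline{Estimate of $J_1$.} We have $A^*(h\psi_y)=hz_2^*+A^*((Dh)z_2^*)$. By Lemma \ref{lem:A}(iii) with $\ell=-1$,
\[
\|U_yA^*((Dh)z_2^*)\|\ls\la^{-1}\|Wz^*\|\ls\la^{-2}\cN.
\]
The same holds for $A(h\psi_y)$. Since $K/\la^2\le a$, it follows that
\[
J_1=\cB(U_yh)+O(a\cN^2).
\]

\underline{Estimate of $J_2$.} Lemma \ref{lem:A}(i), \eqref{C0} and \eqref{C1} give
\[
-J_2=\mathfrak m(hz,z_x)+\mathfrak m(hz,ABz)-\mathfrak m\big(A((Dh)z),A\nae\psi_x\big).
\]
After an integration by parts in $x$, the first term is $\ls\la\|Wz\|_*^2$. The second is $\ls\|Wz\|_*\|Bz\|$. The third is
\[
\ls\la\|W^{-1}A((Dh)z)\|_*[W\nae\psi_x]\ls\|Wz\|\,[W\nae\psi_x].
\]
Hence $|J_2|\ls(a^2/\la)\cN^2\le a\cN^2$.\smallskip

\underline{Estimates of $J_3$ and $J_4$.} Lemma \ref{lem:A}(ii) applies to $b=\nae h/(aW)$ and to $b=h/W$. Therefore
\[
|J_3|\ls\la a[W\nae\psi][\psi_x]\ls a\cN^2,\qquad|J_4|\ls[W\nae\psi](a^2+\la)\cN\ls a\cN^2.
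\]

These estimates show that $|\cB(U_yh)|\ls a\cN^2$. By \eqref{eq:I} and \eqref{eq:layer}, $|I|\ls a\cN^2$. Then \eqref{eq:conv} gives the bound \eqref{key1} for $[\psi_x]$.\smallskip

\underline{Estimate of the velocity.} Test \eqref{eq:q2} with $\psi$. Since $a^2[\psi]\le\cN/\la$,
\begin{align*}
\|\nae\psi\|^2&=-\ip{Q\eta}\psi-\ip{\ka\eta_y+F+F_1}{A^*\psi}\\
&\ls\big([\psi_x]+\la^{-1}\|F\|\big)\|\psi\|+\la^{-1}\cN^2.
\end{align*}
Poincar\'e's inequality completes the proof of \eqref{key1}.\smallskip

\underline{The weighted estimate.} Lemma \ref{lem:A}(iv) gives $\|\zeta_x\|\ls E_0(\psi)+[\psi]$ and $\|\nae\zeta\|\ls\la^{-1}E_0(\psi)+[\psi]$. So by \eqref{C2},
\[
\la\|W(z-\nae\zeta)\|_*\ls\|\zeta_x\|+a\|\nae\zeta\|+a\la[\psi]\ls E_0(\psi)+K[\psi].
\]
Also by \eqref{C2}, $\nae\cdot z=Aq-A(U_y\pa_xz_2)-A(R\cdot z)$. Thus \eqref{b1}, \eqref{b2} and \eqref{b3} yield
\[
\la\|\nae\cdot(W^2z)\|_*\ls a\|Wq\|+\|Wz_x\|+\|W^2\nae z\|+\la a^2\|Wz\|_*\ls a^2\cN.
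\]
In $\|Wz\|_*^2$, write one factor $z$ as $\nae\zeta+(z-\nae\zeta)$ and integrate by parts at each time. We get
\[
\la^2\|Wz\|_*^2\ls\la a^2\cN[\psi]+\cN\big(E_0(\psi)+K[\psi]\big),
\]
which proves \eqref{key2}.
\end{proof}

For a single Fourier mode the estimate closes at once.

\begin{corollary}\label{cor:mode}
Assume \eqref{H1}, with $V=0$ and $U,Q,\ka$ independent of $x$. Let $\psi,\theta,F$ be smooth, of frequencies $\pm k$ in $x$, and such that
\[
Dq=Q\psi_x+\theta_y+F,\qquad D\theta=\ka\psi_x-\Omega^2\psi_y,\qquad q=\Delta_\e\psi,\qquad\psi|_{y=\pm1}=0,
\]
with zero initial data. There is $\beta_0=\beta_0(M,\Omega)$ such that, for large $k$,
\[
\|(q,\theta)(T)\|_{L^2(\cS)}\ls ke^{\beta_0k^{1/3}T}\|F\|.
\]
\end{corollary}

\begin{proof}
Take $K=k$ and $m=\la=\beta_0k^{1/3}$, so that $a/\la=\beta_0^{-3/2}$. Multiply $\psi,\theta,F$ by $e^{-\la t}$. Then \eqref{eq:q} holds with source $F-\Omega^2\pa_yA\psi_y$, and
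\[
\|\pa_yA\psi_y\|\ls\la^{-1}\|q\|+k\la^{-2}\|\psi_y\|\ls a\cN.
\]
Moreover $E(\psi_x)=kE(\psi)$ and $k[\psi]=[\psi_x]$. So \eqref{key1} and \eqref{key2} give $\cN\ls(a/\la)^{1/2}\cN+\la^{-1}\|F\|$. For large $\beta_0$ we conclude that $\|(q,\theta)\|_*\ls a\cN\ls\|F\|$.
\end{proof}

\section{Gevrey estimate for the linearized system}

Let $\bU=(U,V)$, $\bar\om$, $\bar\theta$ be a background such that \eqref{H1} holds with $Q=\bar\om_y$ and $\ka=\bar\theta_y$. Assume also that, for some $\sigma>0$,
\begin{equation}\label{H3}
\sup_{t\le T}\|(\bU,\nabla\bar\om,\nabla\bar\theta)(t)\|_{3,\sigma}\le M.
\end{equation}
The unknowns are $\theta$ and $\psi$, with $\psi|_{y=\pm1}=0$, $\om=\Delta_\e\psi$ and $\bu=(\psi_y,-\psi_x)$. For $f=\om$ or $f=\theta$, put
\[
\cC^\al(f)=\sum_{0\ne\ga\le\al}c_{\al\ga}\,\pa^\ga\bU\cdot\nabla\pa^{\al-\ga}f+\sum_{\ga\le\al}c_{\al\ga}\,\pa^{\al-\ga}\bu\cdot\nabla\pa^\ga\bar f.
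\]
We consider, for all $\al\in\mathbb N^2$, the equations
\begin{equation}\label{eq:hier}
D\pa^\al\om+\cC^\al(\om)=\pa^\al\theta_y+f^\al,\qquad D\pa^\al\theta+\cC^\al(\theta)+\Omega^2\pa^\al u=g^\al.
\end{equation}
We treat two choices of the coefficients $c_{\al\ga}$ and of a radius $\tau$ together.
\begin{itemize}
\item[(L)] $\tau=\sigma/2$ and $c_{\al\ga}=\binom\al\ga$. This is the differentiated linearized system.
\item[(N)] $\tau=2\sigma$. For $|\al|\le2$, $c_{\al\ga}=\binom\al\ga$. For $|\al|\ge3$, $c_{\al\ga}$ equals $\binom\al\ga$, $\frac12\binom\al\ga$ or $0$, according as $|\ga|$ is less than, equal to or greater than $|\al|/2$.
\end{itemize}
In case (N) we have $c_{\al\ga}+c_{\al,\al-\ga}=\binom\al\ga$ for $|\al|\ge3$. So a solution of the nonlinear system \eqref{eq:vort}, taken as its own background, satisfies \eqref{eq:hier} with $f^\al=g^\al=0$ for $|\al|\ge3$.

We always write $\al=(j,l)$ and $n=j+l+1$. For $\beta\ge1$, define
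\[
w_n(t)=\frac{\tau^ne^{-\beta nt}}{n!^3},
\]
and
\begin{align*}
Z^2&=\sum_\al\Big(n^{2\min(l,2)}\|w_n\pa^\al\theta\|^2+n^{2\min(l,1)-2}\|w_n\pa^\al\om\|^2\Big)+\sum_{\al:\,l=0}\|w_n\pa^\al\nae\psi\|^2,\\
\Phi^2&=\sum_\al n^2\|w_n(f^\al,g^\al,\nabla g^\al)\|^2.
\end{align*}

\begin{proposition}\label{prop:gev}
There is $\beta=\beta(M,\sigma,\Omega)$ with the following property. Let $\beta T\le1$. Let $\psi,\theta$ be smooth, bounded in $G^3_{\tau'}$ for some $\tau'>\tau$, and zero at $t=0$. If \eqref{eq:hier} holds in case {\rm(L)} or {\rm(N)}, then $Z\ls\Phi$.
\end{proposition}

\begin{proof}
We may assume $\Phi<\infty$. Then all sums below are finite, because $\tau'>\tau$. We say that a family $h_\al$ is $\mathcal O(n^p)$ if
\[
\sum_\al n^{-2p}\|w_nh_\al\|^2\ls(Z+\Phi)^2.
\]
Since $w_n\approx n^3w_{n+1}$, raising or lowering the order of a derivative by one multiplies its size by $n^3$ or $n^{-3}$. The definition of $Z$ and Lemma \ref{lem:ell} give the following sizes:
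\begin{equation}\label{table}
\begin{array}{c|cccc}
&\pa^\al\theta&\pa^\al\om&\pa^\al u&\pa^\al v\\\hline
l=0&1&n&1&n^3\\
l=1&n^{-1}&1&n^{-2}&1\\
l\ge2&n^{-2}&1&n^{-2}&n^{-2}
\end{array}
\end{equation}
Indeed, for $v$ with $l\le1$ we use $v_y=-u_x$ and Poincar\'e's inequality. The entries $n^{-2}$ for $u$ and $v$ are derivatives of $\psi_{yy}$ of order $|\al|-1$.\smallskip

\underline{Terms with $|\ga|\ge2$.} Let $i=|\ga|$, and let $b$ be one of $\bU,\nabla\bar\om,\nabla\bar\theta$. By \eqref{H3} and $\binom\al\ga\le\binom ni$,
\begin{equation}\label{comb}
c_{\al\ga}\frac{w_n}{w_{n-i}}\|\pa^\ga b\|_{L^\infty}\le M\Big(\frac\tau\sigma\Big)^i\binom ni^{-2}\ls i^42^{-i}n^{-4}\qquad(i\ge2,\ c_{\al\ga}\ne0).
\end{equation}
For $i\le n/2$ this follows from $\binom ni\ge2^{i-2}(n/i)^2$. For $i>n/2$, either $n\le3$ or we are in case (L), and the bound is clear. One more derivative on $b$ costs only a power of $i$.

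By \eqref{table} and \eqref{comb}, the terms with $|\ga|\ge2$ contribute $\mathcal O(1)$ to $\cC^\al(\om)$ and $\mathcal O(n^{-1})$ to $\cC^\al(\theta)$. The gradient of the latter contribution is $\mathcal O(n^2)$. The remaining part of $\cC^\al(f)$ is
\begin{equation}\label{first}
\begin{split}
&j\bU_x\cdot\nabla\pa^{\al-e_1}f+lV_y\pa^\al f+lU_y\pa^{\al+e_1-e_2}f\\
&\qquad+\pa^\al\bu\cdot\nabla\bar f+j\pa^{\al-e_1}\bu\cdot\nabla\bar f_x+l\pa^{\al-e_2}\bu\cdot\nabla\bar f_y.
\end{split}
\end{equation}

\underline{The case $l\ge1$.} The first two terms of \eqref{first} have at most $n$ times the size of $\pa^\al f$. The third has one $y$-derivative fewer. By \eqref{table} this costs a factor $n$ only when $l\le2$, and then its coefficient $l$ is bounded. So it obeys the same bound.

The second line of \eqref{first} and $\Omega^2\pa^\al u$ are $\mathcal O(1)$ for $l=1$ and $\mathcal O(n^{-2})$ for $l\ge2$. Finally, $\pa^\al\theta_y=\mathcal O(n^3n^{-2})$. Altogether,
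\[
D\pa^\al\om=\mathcal O(n),\qquad D\pa^\al\theta=\mathcal O(n^{1-\min(l,2)}).
\]
The energy estimate for $D+\beta n$ gives $\beta n\|w_nf\|\le\|w_nDf\|$ whenever $f|_{t=0}=0$. Hence the part of $Z$ with $l\ge1$ is $\ls\beta^{-1}(Z+\Phi)$.\smallskip

\underline{The case $l=0$.} Now $n=j+1$. Put $(\psi_j,q_j,\theta_j)=w_n\pa_x^j(\psi,\om,\theta)$ and
\[
\la_j=\beta n,\qquad m_j=\la_j+jU_x,\qquad K_j=\max(n^3,\la_j),\qquad a_j=(K_j/\la_j)^{1/2}.
\]
Then $a_j/\la_j\le1/\beta$, and \eqref{H2} holds for large $\beta$. The objects $A$, $W$, $[\,\cdot\,]$, $E_0$, $E$ applied to $\psi_j$ are those for these parameters. The equations \eqref{eq:hier} become
\begin{equation}\label{eq:j}
(D+m_j)q_j=Q\pa_x\psi_j+\pa_y\theta_j+w_nF_j',\qquad(D+m_j)\theta_j=\ka\pa_x\psi_j+G_j,
\end{equation}
where $G_j=j\ka_x\psi_j+w_nG_j'$. Apart from the terms with $|\ga|\ge2$,
\begin{align*}
F_j'&=f^\al-jV_x\pa_x^{j-1}\om_y-\bar\om_x\pa_x^ju-j\pa_x^{j-1}\bu\cdot\nabla\bar\om_x,\\
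G_j'&=g^\al-jV_x\pa_x^{j-1}\theta_y-(\bar\theta_x+\Omega^2)\pa_x^ju-j\bar\theta_{xx}\pa_x^{j-1}u.
\end{align*}
Therefore \eqref{table} gives
\[
F_j'=\mathcal O(n),\qquad G_j'=\mathcal O(1),\qquad\pa_yG_j'=\mathcal O(n^2),\qquad\pa_xG_j'=\mathcal O(n^3).
\]
Below, $d_j$ denotes a nonnegative sequence with $\|d\|_{\ell^2}\ls Z+\Phi$. We have $\|\psi_j\|+\|\pa_y\psi_j\|\ls d_j$ and $[\ka_x\pa_x\psi_j]\ls E_0(\psi_j)$. So Lemma \ref{lem:A}(iv) gives
\[
\|G_j\|\ls nd_j,\qquad\|\pa_yAG_j\|\ls nd_j+E_0(\psi_j).
\]
Thus $\psi_j$ satisfies \eqref{eq:q} with the source $F_j=w_nF_j'+\pa_yAG_j$, and
\begin{equation}\label{eq:Fj}
\la_j^{-1}\|F_j\|\ls\beta^{-1}\big(d_j+E_0(\psi_j)\big).
\end{equation}

\underline{Summation in $j$.} The parameters and weights for neighboring $j$ are comparable, and $\pa_x\psi_j=\tau^{-1}(n+1)^3e^{\beta t}\psi_{j+1}$. By Lemma \ref{lem:A}(ii),
\[
K_j^{-1}E(\pa_x\psi_j)\ls E(\psi_{j+1}).
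\]
If $K_j=\la_j$, then $K_j[\psi_j]\ls\|\psi_j\|\ls E_0(\psi_j)$. Otherwise $K_j=n^3$ and $j\ge1$, and the same relation gives $K_j[\psi_j]\ls E_0(\psi_{j-1})$.

Let $\mathbf E_0,\mathbf E,\mathbf N,\mathbf F$ be the $\ell^2$ norms of $E_0(\psi_j)$, $E(\psi_j)$, $\cN_j$ and $\la_j^{-1}\|F_j\|$. The last bounds and Proposition \ref{prop:key} give
\[
\mathbf N\ls\mathbf E+\mathbf F,\qquad\mathbf E^2\ls\mathbf E_0\mathbf N,\qquad\mathbf E_0\ls\beta^{-1/2}\mathbf N+\mathbf F.
\]
The first two imply $\mathbf N\ls\mathbf E_0+\mathbf F$. For large $\beta$, the third and \eqref{eq:Fj} then imply
\[
\mathbf E_0\ls\beta^{-1}(Z+\Phi).
\]
This bounds the velocity part of $Z$. Finally, $\|\pa_y\theta_j\|\ls n^2d_j$ by \eqref{table}, so \eqref{eq:j} gives
\[
\|\theta_j\|+n^{-1}\|q_j\|\ls E_0(\psi_j)+\beta^{-1}d_j.
\]
We have shown that $Z\ls\beta^{-1}(Z+\Phi)$. It remains to take $\beta$ large.
\end{proof}

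\begin{corollary}\label{cor:stab}
Let $(\om_i,\theta_i)$, $i=1,2$, be bounded in $G^3_{\sigma'}$ for some $\sigma'>\sigma$, with $\pa_y(\om_1+\om_2)\ge c>0$. Suppose that both solve \eqref{eq:vort} with the same $\e$, except for a source $f$ in the equation for $\om_2$. Assume that $f,\pa_tf,\pa_t^2f$ are bounded in $G^3_\sigma$. Then, for $T$ small in terms of these bounds, the difference of the two solutions satisfies
\[
\sup_{t\le T}\|(\bu,\theta)(t)\|_{3,\sigma/4}\ls\|(\om,\theta)(0)\|_{3,\sigma}+\sup_{t\le T}\|f(t)\|_{3,\sigma}.
\]
\end{corollary}

\begin{proof}
The system is quadratic, so the difference solves the system linearized at the average of the two solutions. This average satisfies \eqref{H1} and \eqref{H3}, the time derivatives being bounded through the equations. Apply case (L) to the difference minus its initial value. Then $\Phi$ is bounded by the right side above.

If $\beta T\le1/10$, then $\tau e^{-\beta t}\ge0.45\sigma$. So $Z$ controls the difference in $L^2(0,T;G^3_{0.4\sigma})$. Integrating the equations in time gives a bound for $(\om,\theta)$ in $L^\infty(0,T;G^3_{\sigma/3})$, and the claim follows.
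\end{proof}

\section{Proof of Theorems \ref{thm:wp} and \ref{thm:limit}}

Put $\sigma=\tau_0/8$ and $\om_0=\pa_yu_0-\e^2\pa_xv_0$. If $\e_0$ is small, then $\|(\om_0,\theta_0)\|_{3,4\sigma}\le M_1$ and $\pa_y\om_0\ge3c_0/4$, with $M_1$ independent of $\e\le\e_0$.

\begin{itemize}
\item {\bf Regularization.} Let $\e>0$. Replace $f=\om_0,\theta_0$ by the convolution of $f(x,(1-\delta)y)$ with a nonnegative Gevrey-2 mollifier supported in the disc of radius $\delta$. The bound $M_1$ is preserved, and $\pa_y\om_0\ge2c_0/3$ for small $\delta$. Lemma \ref{lem:fixed} gives a solution, which is continuous in time with values in every $G^3_\tau$.

\item {\bf Bootstrap assumption.} Suppose that on $[0,T]$
\begin{equation}\label{boot}
\|(\om,\theta)(t)\|_{3,5\sigma/4}\le2M_1,\qquad\om_y\ge c_0/2.
\end{equation}
By Lemma \ref{lem:ell} and the equations, the solution is then a background satisfying \eqref{H1} and \eqref{H3}, with $M$ independent of $\e$ and $\delta$. This fixes $\beta$. We require $\beta T\le1/10$.

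\item {\bf Gevrey estimate.} Apply case (N) of Proposition \ref{prop:gev} to $(\om-\om_0,\theta-\theta_0)$, with the solution as background. The sources $f^\al,g^\al$ consist of bounded terms for $|\al|\le2$, and of the operators in \eqref{eq:hier} applied to the initial data. The data have radius $4\sigma=2\tau$. So \eqref{comb} bounds $w_n(f^\al,g^\al,\nabla g^\al)$ by $Cn^C2^{-n/2}$ at each time. Hence $Z\ls\Phi\ls T^{1/2}$.

\item {\bf Closing the bootstrap.} Since $\tau e^{-\beta t}\ge1.8\sigma$, the norm of $(\om,\theta)$ in $L^2(0,T;G^3_{1.7\sigma})$ is $\ls T^{1/2}$. Integrating \eqref{eq:vort} in time gives
\[
\sup_{t\le T}\|(\om-\om_0,\theta-\theta_0)(t)\|_{3,5\sigma/4}\le CT.
\]
This improves \eqref{boot} when $T$ is below a constant independent of $\e$ and $\delta$. By continuity and Lemma \ref{lem:fixed}, the solution exists and satisfies \eqref{boot} up to that time.

\item {\bf Existence.} Let $\delta\to0$ and use the Arzel\`a--Ascoli theorem. We obtain a solution for each $\e\in(0,\e_0]$, with the same bounds. Letting $\e\to0$ along a subsequence gives a solution for $\e=0$. Since $\|u(t)-u_0\|_{C^2}\ls T$, we have $u_{yy}\ge c_0/2$ for small $T$.

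\item {\bf Stability and uniqueness.} After decreasing $T$, Corollary \ref{cor:stab} with $f=0$ gives the Lipschitz bound with $\tau_1=\sigma/4$. Consider any other solution that is bounded in some $G^3_\tau$. The same corollary, with a smaller $\sigma$, shows that if it agrees with ours at some time, then it does so for a short time afterwards. Hence they agree on $[0,T]$. This proves Theorem \ref{thm:wp}.

\item {\bf Rate of convergence.} Let $\psi^0$ be the stream function for $\e=0$. The pair $(\Delta_\e\psi^0,\theta^0)$ has the same initial value as $(\om^\e,\theta^\e)$. It solves \eqref{eq:vort} with parameter $\e$, up to the source
\[
f=\e^2(\pa_t+\bu^0\cdot\nabla)\psi^0_{xx}.
\]
This source and its time derivatives are $O(\e^2)$ in $G^3_\sigma$. After decreasing $\e_0$ and $T$ if necessary, Corollary \ref{cor:stab} gives Theorem \ref{thm:limit}.\qed
\end{itemize}

\section{Proof of Theorem \ref{thm:ill}}

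\subsection{The dispersion relation}

\begin{lemma}\label{lem:zero}
The function $\mathcal A(\Lambda)=\int_0^\infty r^{1/2}e^{-\Lambda r-ir^3/3}dr$ has a zero with $\Re\Lambda>0$.
\end{lemma}

\begin{proof}
Rotating the ray of integration by $-\pi/6$ shows that $\mathcal A$ is entire, of order at most $3/2$. By Watson's lemma on this ray, $\mathcal A(\Lambda)\sim\Gamma(3/2)\Lambda^{-3/2}$ on the positive real and the positive imaginary axis. On the negative imaginary axis,
\[
\mathcal A(-iX)=X^{3/4}\int_0^\infty r^{1/2}e^{iX^{3/2}(r-r^3/3)}dr,
\]
and stationary phase at $r=1$ gives $|\mathcal A(-iX)|\to\sqrt\pi$ as $X\to\infty$. By the Phragm\'en--Lindel\"of principle in the two quadrants, $\mathcal A$ is bounded in the right half-plane.

Suppose that it has no zero there. It is analytic across the imaginary axis, so its canonical factorization \cite[Chapter II]{Ga} consists of an outer function and a factor $e^{-c\Lambda}$ with $c\ge0$. Thus, for $\Lambda>0$,
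\[
\log|\mathcal A(\Lambda)|=\frac1\pi\int_{\mathbb R}\frac{\Lambda\log|\mathcal A(iX)|}{\Lambda^2+X^2}dX-c\Lambda.
\]
As $\Lambda\to\infty$, the left side is $-\frac32\log\Lambda+O(1)$. The Poisson integral is $-\frac34\log\Lambda+O(1)$, because $\mathcal A$ decays on only half of the axis. No value of $c$ is compatible with this.
\end{proof}

Let $y_c(t)$ be the critical point of $U(t,\cdot)$. It is analytic near $t=0$. Put
\[
Q_0=U_0''(y_0),\qquad b=y_c'(0)=-\Theta_0'(y_0)/Q_0\ne0,\qquad b_1=(Q_0b^2/8)^{1/3}.
\]
We fix $\Lambda_0$ with $\mathcal A(\Lambda_0/b_1)=0$ and $\ga:=\Re\Lambda_0>0$. We write $\mu=k^{1/3}$.

\subsection{Reduction to a scalar equation}
We work with complex solutions proportional to $e^{ikx}$ and take real parts at the end. With $\cD=\pa_t+ikU$, the linearized system is
\begin{equation}\label{eq:lin}
\cD u+U_yv-\theta=P(t),\qquad\cD\theta+\Theta_yv+\Omega^2u=0,\qquad iku+v_y=0,
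\end{equation}
with $v|_{y=\pm1}=0$. Here $-P$ is the pressure gradient. Given $\xi(t,y)$ with $\int_{-1}^1\xi\,dy=0$, put
\begin{equation}\label{eq:lag}
\eta=-ik\int_{-1}^y\xi,\qquad u=\cD\xi-U_y\eta,\qquad v=\cD\eta,\qquad\theta=-\Theta_y\eta-\Omega^2\xi.
\end{equation}
Using $U_t=\Theta$ and $\Theta_t=-\Omega^2U$, one checks the last two equations in \eqref{eq:lin}, the boundary condition, and the identity
\[
\cD u+U_yv-\theta=(\cD^2+\Omega^2)\xi.
\]

Let $\varphi(t)=\int_0^tU(t',y_c(t'))dt'$. For a polynomial $\mathsf p$ and a small $\delta>0$, we take $P=e^{-ik\varphi+\mu\Lambda_0t}\,\mathsf p(t)$ and
\begin{equation}\label{eq:xi}
\xi_1=e^{-ik\varphi+\mu\Lambda_0t}\int_0^{t+\delta}S(r)e^{-\mu\Lambda_0r-ik\Psi}\,\mathsf p(t-r)\,dr,
\end{equation}
where
\[
\Psi=\int_{t-r}^t\big(U(t',y)-U(t',y_c(t'))\big)dt'.
\]
By Duhamel's formula, $(\cD^2+\Omega^2)\xi_1=P$. It remains to choose $\mathsf p$ so that the mean $\rho(t)=\frac12\int_{-1}^1\xi_1dy$ is exponentially small, while $P$ is exponentially large.

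\subsection{The symbol}
Change variables by $y=Y_t(z)=(z+y_c(t))/(1+y_c(t)z)$, $z\in[-1,1]$. Then $\Psi=rH(t,r,z)$, where $H$ is holomorphic and $H=O(|r|^2+|z|^2)$ for complex $t$ near $0$. At $t=0$ the quadratic part of $H$ is the positive definite form
\begin{equation}\label{eq:H2}
\frac{Q_0}2\Big(\big(Y_0'(0)z+\tfrac12br\big)^2+\tfrac1{12}b^2r^2\Big).
\end{equation}
Let $\mathcal X=r\pa_r+z(1-z^2)\pa_z$. We fix $\delta$ so small that
\[
\mathcal X\Psi=r(H+\mathcal XH)\ge cr(r^2+z^2)\quad\text{for real }|t|\le\delta,\ 0\le r\le\delta,\ |z|\le1.
\]
Near $(r,z)=(0,0)$ this follows from \eqref{eq:H2} and Euler's identity. Elsewhere it follows by continuity from the case $r=0$, $z\neq0$, where convexity gives $H>0$ and $z\pa_zH\ge0$.

Let $\Sigma_\varsigma$ be the image of $[0,\delta]\times[-1,1]$ under
\[
(r',z')\mapsto(r,z)=\big((1-i\varsigma)r',\ z'-i\varsigma z'(1-z'^2)\big).
\]
By Taylor's formula, the value of $\Psi$ at this point is $\Psi-i\varsigma\mathcal X\Psi+O(\varsigma^2r'(r'^2+z'^2))$, evaluated at $(r',z')$. So for real $t$ and $0\le\varsigma\le\varsigma_0$, with $\varsigma_0$ small,
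\begin{equation}\label{eq:im}
\Im\Psi\le-c\varsigma r'(r'^2+z'^2)\quad\text{on }\Sigma_\varsigma.
\end{equation}
Since $\pa_t\Psi=O(r'(r'^2+z'^2))$, the bound \eqref{eq:im} for $\varsigma=\varsigma_0$ persists for complex $|t|\le R_0$, with $R_0$ small. We also take $\varsigma_0$ and $\nu_0>0$ so small that
\begin{equation}\label{eq:re}
\Re\big((\Lambda_0+\nu)(1-i\varsigma)\big)\ge\ga/2\quad\text{for }|\nu|\le\nu_0,\ 0\le\varsigma\le\varsigma_0.
\end{equation}
For $|t|\le R_0$ and $|\nu|\le\nu_0$, define the holomorphic function
\[
\mathfrak a_k(t,\nu)=k\iint_{\Sigma_{\varsigma_0}}S(r)e^{-\mu(\Lambda_0+\nu)r-ik\Psi}\,Y_t'(z)\,dr\wedge dz.
\]
Rescale $(r',z')$ by the factor $\mu$. By \eqref{eq:im} and \eqref{eq:re}, the new integrand is dominated by the integrable function $Cr'e^{-cr'(1+z'^2)}$. So $\mathfrak a_k$ converges uniformly to a holomorphic function $\mathfrak a$. At $t=0$ we use \eqref{eq:H2} and compute the Gaussian integral in $z$. This gives
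\[
\mathfrak a(0,\nu)=\sqrt{\frac{2\pi}{iQ_0}}\int_0^\infty r^{1/2}e^{-(\Lambda_0+\nu)r-iQ_0b^2r^3/24}dr=c_1\mathcal A\Big(\frac{\Lambda_0+\nu}{b_1}\Big),\qquad c_1\ne0.
\]
After decreasing $\nu_0$, we have $\mathfrak a(0,\nu)=\nu^d\mathfrak e(\nu)$, with $d\ge1$ and $\mathfrak e\ne0$ on $|\nu|\le\nu_0$. Hence, for small $R>0$ and $k\ge k_0(R)$,
\begin{equation}\label{eq:sym}
|\mathfrak a_k(t,\nu)-\nu^d\mathfrak e(\nu)|\le CR\quad\text{for }|t|\le2R,\ |\nu|\le\nu_0,
\end{equation}
with $C$ independent of $R$.

\subsection{Choice of the polynomial}
Let $N=\lfloor\nu_0R\mu/2\rfloor$ and $\|\sum p_jt^j\|_R=\sum|p_j|R^j$. On polynomials of degree at most $N$, the operator $\pa_t/\mu$ has norm at most $\nu_0/2$. We define $\mathfrak a_k(t,\pa_t/\mu)$ on them by its power series, with the powers of $t$ on the left. By Cauchy's estimates, a symbol bounded by $1$ on the polydisc in \eqref{eq:sym} gives an operator of norm at most $4$.

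There is a polynomial $\mathsf p=\sum_{j\le N}p_jt^j$ with $\|\mathsf p\|_R=1$ such that
\begin{equation}\label{eq:van}
\mathfrak a_k(t,\pa_t/\mu)\mathsf p=O(t^N)\quad\text{as }t\to0,
\end{equation}
because these are $N$ linear conditions on $N+1$ coefficients.\smallskip

\underline{Lower bound for $P$.} The polynomial $(\pa_t/\mu)^d\mathfrak e(\pa_t/\mu)\mathsf p$ has degree less than $N$. By \eqref{eq:sym} and \eqref{eq:van}, its norm is at most $CR$. Since $1/\mathfrak e$ is bounded, we get $\|(\pa_t/\mu)^d\mathsf p\|_R\le CR$. For $L\ge2d$ this implies
\[
\sum_{j\ge L}|p_j|R^j\le CR(2R\mu/L)^d.
\]
The right side is at most $1/2$ for $L=\lceil C_1R^{1+1/d}\mu\rceil$, with $C_1$ independent of $R$. So $|p_j|R^j\ge1/(2L)$ for some $j<L$. By Cauchy's estimate, $\max_{|t|=R/2}|\mathsf p|\ge2^{-L}/(2L)$.

Let $0<\varkappa\le1/8$, to be fixed below. We have $|\mathsf p|\le1$ for $|t|\le R$. Apply the two-constants theorem in this disc, slit along $[\varkappa R,2\varkappa R]$. It gives a point $t_k$ of the slit with $|\mathsf p(t_k)|\ge e^{-C_\varkappa L}$, where $C_\varkappa$ depends only on $\varkappa$. If $R$ is small in terms of $\varkappa$ and $k$ is large, it follows that
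\begin{equation}\label{eq:Pbig}
|P(t_k)|\ge e^{\ga\varkappa R\mu/2}.
\end{equation}

\underline{Upper bound for $\rho$.} For $|t|\le R$ we have $|\mathsf p(t-r)|\le(1+|r|/R)^N\le e^{\nu_0\mu|r|/2}$. So by \eqref{eq:re},
\begin{equation}\label{eq:decay}
|e^{-\mu\Lambda_0r}\mathsf p(t-r)|\le e^{-\ga\mu r'/2}\quad\text{for }r=(1-i\varsigma)r',\ r'\ge0,\ 0\le\varsigma\le\varsigma_0.
\end{equation}
Let $0\le t\le2\varkappa R$, and consider the double integral that defines $\rho$, without the prefactor in \eqref{eq:xi}. The part with $r>\delta$ is $O(e^{-\ga\delta\mu/2})$. In the rest we move $\Sigma_0$ to $\Sigma_{\varsigma_0}$ by Stokes' theorem. The faces $r=0$ and $z=\pm1$ contribute nothing. The face $r'=\delta$ contributes $O(e^{-\ga\delta\mu/2})$, by \eqref{eq:im} and \eqref{eq:decay}.

Since $\mathsf p(t-r)=e^{-r\pa_t}\mathsf p$, the integral over $\Sigma_{\varsigma_0}$ equals $k^{-1}\mathfrak a_k(t,\pa_t/\mu)\mathsf p$. By \eqref{eq:van} this is $O(2^{-N})$ on the disc $|t|\le R/2$. A time derivative of any of these terms costs at most a factor $Ck$. Hence, for small $R$ and large $k$,
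\begin{equation}\label{eq:rho}
|\rho|+|\rho'|+|\rho''|\le k^Ce^{(2\ga\varkappa-\nu_0/4)R\mu}\quad\text{on }[0,2\varkappa R].
\end{equation}

\subsection{Conclusion}
Define $(\tilde u,\tilde v,\tilde\theta)$ by \eqref{eq:lag} with $\xi=\xi_1-\rho$. It solves \eqref{eq:lin} with $P-(\cD^2+\Omega^2)\rho$ in place of $P$. Let $(u,v,\theta)$ be the exact solution with the same initial value. It exists and is analytic, because for fixed $k$ the system is a linear ODE in a Banach space of functions holomorphic near $[-1,1]$.

\begin{itemize}
\item {\bf Growth.} The difference of the two solutions satisfies the system in Corollary \ref{cor:mode} with $\e=0$ and $F=\pa_y\cD^2\rho$. By \eqref{eq:rho},
\[
\|(u-\tilde u,\theta-\tilde\theta)(t_k)\|_{L^2}\le k^Ce^{(2(\beta_0+\ga)\varkappa-\nu_0/4)R\mu}.
\]
We fix $\varkappa$ so that the exponent is negative. We then fix $R\le T'$ as small as required above. Averaging the first equation in \eqref{eq:lin} over $y$, and using $\int\tilde u\,dy=0$, gives $|P|\ls k\|(\tilde u,\tilde\theta)\|_{L^2}+1$. So \eqref{eq:Pbig} yields $\|(u,\theta)(t_k)\|_{L^2}\ge e^{c\mu}$.

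\item {\bf Size of the data.} For complex $y$ within distance $c_2k^{-2/3}$ of $[-1,1]$, with $c_2$ small, we have $k|\Im\Psi|\le\ga\mu r/4$ in \eqref{eq:xi}. By \eqref{eq:decay}, the initial data are bounded by $k^C$ in this region. Cauchy's estimate bounds their derivatives $\pa_x^j\pa_y^l$ by $k^{C+j}\,l!\,(Ck^{2/3})^l$. Hence
\[
\|(u,v,\theta)(0)\|_{s,\tau}\le k^C\exp\big(Ck^{1/s}+Ck^{2/(3s-3)}\big).
\]
Both powers of $k$ in the exponential are less than $1/3$ when $s>3$.

\item {\bf The nonlinear statement.} Fix $k$, and solve \eqref{eq:hyd} with data $(U_0,0,\Theta_0)+h\,(u,v,\theta)(0)$. For small $h$, Theorem \ref{thm:wp} applies on a time interval independent of $h$ and $k$. By its Lipschitz bound, the difference quotients in $h$ are bounded in $G^3_{\tau_1}$. So they converge along a subsequence to a solution of the linearized system. This solution is $(u,v,\theta)$, by uniqueness for each Fourier mode. If \eqref{eq:nolip} were true, we would obtain $e^{ck^{1/3}}\le Ce^{o(k^{1/3})}$ for all large $k$, which is impossible.\qed
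\end{itemize}

\end{document}
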